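\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{openproblem}{Open problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\prof}{prof}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sup}{Sup}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\Blk}{Blk}
\newcommand{\INC}{\mathrm{INC}}
\newcommand{\EQ}{\mathrm{EQ}}

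\title{Equivalence with a Fixed Petri Net:\\ Semilinearity is the Border of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We fix a Petri net reachability set $R$, or a section of one, and ask whether a given section is included in $R$ or equal to $R$. Both problems are known to be decidable when $R$ is semilinear, and undecidability was known for specially constructed sets $R$. We prove that both are $\Pi^0_1$-complete for every $R$ that is not semilinear. We deduce that equivalence with a fixed Petri net language is decidable if and only if this language is bounded and semilinear.
\end{abstract}

\section{Introduction}

\paragraph{\em Comparison problems for Petri nets.}
Membership in the reachability set of a Petri net is decidable~\cite{Mayr84}, but two such sets cannot be compared. Rabin showed that inclusion is undecidable~\cite{Baker73}, and Hack did the same for equality~\cite{Hack76}. Jan\v{c}ar~\cite{Jancar95} reduced the number of unbounded places to five and showed that one of the two nets may be fixed. On the positive side, the classes of nets with a decidable equality problem surveyed in~\cite{EN} rest on semilinearity. It is even enough that one of the two sets be semilinear~\cite{Hauschildt90,Leroux13,GRE23}.

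\paragraph{\em Our motivations.}
In verification, one side of a comparison is a specification, which is known in advance and is often simple. The set $\{(n,m) : m\le n^2\}$ is an example. The undecidability results above concern nets that were built to encode computations, and the decidability results stop at semilinear sets. This leaves the following question: \emph{for which fixed nets is the comparison with a given net decidable?}

Hopcroft~\cite{Hopcroft69} studied this question for context-free grammars. He proved that equivalence with a fixed regular language is decidable exactly when that language is bounded. He also found that this criterion fails for non-regular languages, and that the grammars whose language has a decidable inclusion problem cannot be recognised. Fixed semilinear targets have recently been classified by complexity for automata with one counter~\cite{SSZ25}. We know of no classification for Petri nets.

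We allow the nets to have auxiliary places, which must be empty at the end. The sets so defined are called \emph{sections}. They are the Parikh images of Petri net languages. They include the reachability sets and reachability relations of Petri nets, and the reachability sets of branching vector addition systems~\cite{BLS26}.

\paragraph{\em Our contributions.}
We answer the question for sections and for languages. The proof cannot choose the fixed net, so it has to find a way of simulating counter machines inside an arbitrary one. It has three steps.
\begin{enumerate}[(1)]
\item We describe rules that add output to a run, and that would be justified if some tokens stayed idle for long enough. Either these rules yield a reduction from the halting problem, or they never lead out of the fixed set.
\item We show that the rules apply to all runs. Up to a bounded error, the output of a run lies in the cone of the vectors that the rules can add to it.
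\item We show that a section closed under these additions, together with its semilinear slices, is semilinear.
\end{enumerate}
We obtain the following results (see also Table~\ref{table}).
\begin{itemize}
\item[$\star$] For every non-semilinear section $R$, it is $\Pi^0_1$-complete whether a given section is included in $R$, and whether it is equal to $R$ (Theorem~\ref{thm:main}).
\item[$\star$] Hence, unlike for context-free grammars, one can decide whether a net has a decidable comparison problem (Corollary~\ref{cor:meta}).
\item[$\star$] Equivalence with a fixed Petri net language is decidable if the language is bounded and semilinear, and is $\Pi^0_1$-complete otherwise (Theorem~\ref{thm:lang}).
\end{itemize}

\paragraph{\em Structure of the paper.}
Section~\ref{sec:prelim} collects definitions and known results. Sections~\ref{sec:schema}, \ref{sec:absorb} and~\ref{sec:border} carry out the three steps. Section~\ref{sec:lang} deals with languages.

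\section{Preliminaries}\label{sec:prelim}

We introduce sections, recall the facts about cones and semilinear sets that we use, and state the decision problems.

\subsection{Vector addition systems and sections}
We present Petri nets as vector addition systems with states (VASS)~\cite{HP79}. A \emph{VASS} with $d$ counters and $k$ outputs is a tuple $V=(Q,T,q_{\rm in},q_{\rm f})$, where $Q$ is a finite set of states, $q_{\rm in},q_{\rm f}\in Q$, and $T\subseteq Q\times\Z^d\times\N^k\times Q$ is a finite set of transitions. The two vectors of a transition are its \emph{effect} and its \emph{output}. For a path $\pi$, their sums along $\pi$ are written $\eff(\pi)$ and $\out(\pi)$. We use the maximum norm, and $\norm T$ is the largest norm of an effect. We write $[d]=\{1,\dots,d\}$ and $\bar I=[d]\setminus I$.

A \emph{configuration} is a pair in $Q\times\N^d$. A \emph{run} is a path together with a source configuration from which the counters stay nonnegative. Runs are concatenated and cut into factors as usual, and two factors are \emph{disjoint} if they share no step. A run is \emph{accepting} if it leads from $(q_{\rm in},0)$ to $(q_{\rm f},0)$. The set of outputs of accepting runs is $\Out(V)\subseteq\N^k$, and sets of this form are called \emph{sections}.

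Equivalently, a section is a projection of the intersection of a reachability set with a semilinear set. Sections contain the semilinear sets and are effectively closed under union and intersection. Their emptiness and membership problems are decidable~\cite{Mayr84}.

\subsection{Cones and semilinear sets}
For $B\subseteq\Z^r$, let $B^\oplus$ be the set of finite sums of elements of $B$, and let $\cone(B)$ be the set of their nonnegative rational combinations. Both contain $0$. A cone is \emph{polyhedral} if it is $\cone(B)$ for a finite $B$, or equivalently if it is defined by finitely many homogeneous non-strict rational inequalities. A set is \emph{semilinear} if it is a finite union of sets $b+B^\oplus$ with $B$ finite, or equivalently if it is definable in Presburger arithmetic~\cite{GS66}. We use Hoffman's error bound in the following form.

\begin{theorem}[\cite{Hoffman52}]\label{thm:hoffman}
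Let $A_1,\dots,A_m$ be rational linear maps on $\Q^r$, let $D_1,\dots,D_m$ be polyhedral cones, and let $D=\bigcap_i A_i^{-1}(D_i)$. Then $D$ is polyhedral, and there is a constant $\eta$ such that $\dist(x,D)\le\eta\cdot\max_i\dist(A_ix,D_i)$ for all $x$.
\end{theorem}

A subset of $\Z^r$ is \emph{almost semilinear} if it is a finite union of sets $b+P$, where $P=P^\oplus$ and $\cone(P)$ is definable in $\mathrm{FO}(\Q,+,\le,0)$. By quantifier elimination, such a cone is a Boolean combination of open half-spaces bounded by hyperplanes through the origin.

\begin{theorem}[\cite{Leroux11,Leroux12}]\label{thm:leroux}
Every section is almost semilinear.
\end{theorem}

Leroux proves this for the intersection of a reachability relation with a semilinear set, and the property is preserved by projection.

\subsection{Comparison with a fixed set}
Fix a section $R\subseteq\N^k$. The problem $\INC(R)$ is the following.
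\begin{description}
\item[\quad input:] a VASS $X$ with $k$ outputs and any number of counters.
\item[\quad question:] is $\Out(X)\subseteq R$?
\end{description}
The problem $\EQ(R)$ has the same input and asks whether $\Out(X)=R$. Both problems are in $\Pi^0_1$, since membership is decidable. Moreover $\INC(R)$ reduces to $\EQ(R)$, by taking the union with $R$. All reductions are many-one.

\begin{theorem}[\cite{Mayr84,Hauschildt90,Leroux13,GRE23}]\label{thm:known}
Given a section $Y$ and a semilinear set $S$, one can decide whether $Y\subseteq S$, whether $S\subseteq Y$, and whether $Y$ is semilinear.
\end{theorem}

These results are stated for reachability sets and their intersections with semilinear sets. They apply here because, once outputs are stored in additional counters, $y\in Y$ means that $(q_{\rm f},0,y)$ is reachable.

\section{A Proof Schema for Undecidability}\label{sec:schema}

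In this section and the next one, $V$ is a fixed VASS with $d$ counters and $R=\Out(V)$. We study the consequences of the hypothesis
\begin{equation}\tag{H}\label{H}
\INC(R)\text{ is not $\Pi^0_1$-hard.}
\end{equation}

We first explain the idea on a net for $m\le n^2$, which moves $n$ tokens back and forth and produces output at each move. If a token stays idle while the others make a round trip, then the run could have produced more. So in a run with maximal output, keeping a group of tokens idle is a way to test that the group is empty. Now let a second net award itself extra output whenever it has simulated a halting computation with such tests. If the machine does not halt, some test was false, and the award is justified. Under~\eqref{H}, the award must also be justified for some machine that halts. This gives a closure property of $R$.

Simulations whose errors are exposed by a comparison of two sets go back to Jan\v{c}ar~\cite{Jancar95}, and zero tests enforced by extremal runs are used in~\cite{CLLLM21}. In an arbitrary net, extra output may require idle tokens on several counters, so we shall iterate the argument.

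\subsection{Patterns and rules}
A \emph{profile} is a word over $Q\times\Z^d$. The profile of a path $\pi$ started from $u\in\Z^d$ lists the state and the counter values before each transition of $\pi$. For a run $\sigma$ it is written $\prof(\sigma)$. Profiles with the same sequence of states are compared letter by letter. The profile $p+e$ is obtained by adding $e$ to every letter of $p$. The profile $p[J\gets j]$ is obtained by setting the coordinates in $J$ to $j$ in every letter.

A \emph{guard} is a pair $(q,f)\in Q\times\N^d$. It matches the letters $(q,w)$ with $w\ge f$. A \emph{pattern} is a set of profiles accepted by a finite automaton whose edges carry guards. Patterns consist of nonnegative profiles and are upward closed. They are closed under union, intersection and concatenation. If $L$ is a pattern, then so are
\[
\{p\ge0 : p+e\in L\}\qquad\text{and}\qquad\{p\ge0: p[\{c\}\gets j]\in L\},
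\]
as one sees by adjusting the guards and deleting those that fail. A VASS can check that its own profile belongs to a pattern, since a guard is checked by subtracting $f$ and adding it back.

A \emph{gain} is a pair $g=(e,o)\in\Z^d\times\N^k$. A \emph{rule} is a pair $(L,g)$, where $L$ is a pattern of nonempty profiles. Let $\cR$ be a finite set of rules. An \emph{$\cR$-run} is a sequence of steps between configurations, each of which is a transition of $V$ or a \emph{rule step}. A rule step for $(L,(e,o))\in\cR$ follows a path $\pi$ from $q$ to $q'$ whose profile from $u$ lies in $L$. It leads from $(q,u)$ to $(q',u+\eff(\pi)+e)$ and has output $\out(\pi)+o$. The gain is thus added together with the last transition. We say that $\cR$ is \emph{sound} if every $\cR$-run from $(q_{\rm in},0)$ to $(q_{\rm f},0)$ has its output in $R$.

\subsection{A hierarchy of rules}
We define finite sets of rules $\cR_1\subseteq\cR_2\subseteq\cdots$, depending on positive integers $K_1,K_2,\dots$ that will be chosen later.

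A nonempty cycle $\gamma$ of $V$ at a state $q$ gives a \emph{cycle rule}. Its gain is $(\eff(\gamma),\out(\gamma))$, and its pattern consists of the one-letter profiles $(q,w)$ from which $\gamma$ can be run. A step with this rule can be replaced by ordinary transitions: run $\gamma$, then the transition of the step. The set $\cR_1$ consists of the rules for cycles of length one, so it is sound.

Suppose that $\cR_j$ is defined. A profile $p\ge0$ \emph{supports} the gain $g$ at level $j$ if there are $m\le j$ rules $(L_i,(e_i,o_i))\in\cR_j$ whose gains sum to $g$, and a factorisation $p=p_0x_1p_1\cdots x_mp_m$, such that
\[
x_i+s_{i-1}\in L_i\quad(1\le i\le m),\qquad p_i+s_i\ge0\quad(0\le i\le m),
\]
where $s_i=e_1+\dots+e_i$. These profiles form a pattern $\Sup_j(g)$, which is nonempty for only finitely many $g$.

\begin{lemma}\label{lem:exec}
Let $\pi$ be a path from $q$ to $q'$ whose profile from $u$ lies in $\Sup_j(e,o)$, and let $u'=u+\eff(\pi)+e\ge0$. There is an $\cR_j$-run from $(q,u)$ to $(q',u')$ with output $\out(\pi)+o$.
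\end{lemma}
\begin{proof}
Fire the transitions of each $p_i$ as ordinary steps, and those of each $x_i$ as one rule step. Every step starts at a letter of some $p_i+s_i$ or $x_i+s_{i-1}$, which is nonnegative. The last step ends in $(q',u')$.
\end{proof}

Let $\emptyset\ne I\subseteq[d]$, and let $g=(e,o)$ be a gain with $\Sup_j(g)\neq\emptyset$. A \emph{window} is a nonempty profile $p$ such that
\[
p\ge0,\qquad p+e\ge0,\qquad p[\{c\}\gets j]\in\Sup_j(g)\ \text{ for every }c\in I .
\]
Thus a window would support $g$ if any one counter of $I$ kept $j$ tokens throughout. Windows form a pattern $\Win_j(I,g)$. A \emph{block} is a concatenation of $K_j$ windows in which every letter has a coordinate in $I$ of value at least $K_j$. This coordinate may change from letter to letter. Blocks form a pattern $\Blk_j(I,g)$.

The set $\cR_{j+1}$ consists of $\cR_j$, the rules for cycles of length $j+1$, and all the rules $(\Blk_j(I,g),g)$. Note that $\Sup_j(g)\subseteq\Sup_{j+1}(g)$, and that $K_j$ does not occur in the definition of $\Win_j(I,g)$.

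\subsection{Simulating counter machines}

\begin{proposition}\label{prop:sound}
Under~\eqref{H}, the numbers $K_1,K_2,\dots$ can be chosen so that every $\cR_j$ is sound.
\end{proposition}
\begin{proof}
Suppose that $K_1,\dots,K_{j-1}$ have been chosen and that $\cR_j$ is sound. Let $M$ be a deterministic machine with two counters $\alpha,\beta$, which starts with both counters at zero and empties them before halting. Non-halting of such machines is $\Pi^0_1$-complete~\cite{Minsky67}.

\smallskip\noindent\emph{Construction.}
We build a VASS $X_M$ with counters $v_c,r_c,\alpha_c,\beta_c$ for $c\in[d]$. The counters $v_c$ play the role of the counters of $V$, and guards are checked on them. The counters $r_c$ are updated so that, except during the check of a guard,
\begin{equation}\label{eq:inv}
r_c=v_c-j(\alpha_c+\beta_c).
\end{equation}
The VASS $X_M$ starts in $q_{\rm in}$ and accepts in $q_{\rm f}$. It can perform the steps of $\cR_j$-runs. For each pair $(I,g)$ as above it can also perform an \emph{$M$-step}. In an $M$-step it follows a path of $V$ whose profile is a concatenation of windows of $\Win_j(I,g)$, and it adds $g$ together with the last transition. Meanwhile it simulates $M$, representing $\alpha$ by $\sum_{c\in I}\alpha_c$ and $\beta$ by $\sum_{c\in I}\beta_c$, as follows.
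\begin{itemize}
\item[$\star$] Increments and decrements of $\alpha$ are performed between windows, on any $\alpha_c$ with $c\in I$. A token can also be moved at any time from $\alpha_c$ to $\alpha_{c'}$, for $c,c'\in I$.
\item[$\star$] To take the branch $\alpha=0$ of a test, $X_M$ makes a \emph{claim}: it reads one whole window without touching any $\alpha_c$. The counter $\beta$ is treated in the same way. Windows may also be read without a claim.
\item[$\star$] The simulation begins with one claim for $\alpha$ and one for $\beta$. The last transition of the $M$-step can be fired only after $M$ has halted.
\end{itemize}
Since $V$ and $\cR_j$ are fixed finite objects, $X_M$ is computable from $M$.

\smallskip\noindent\emph{If $M$ does not halt, then $\Out(X_M)\subseteq R$.}
Consider an $M$-step in an accepting run. If all its claims were true, it would trace a halting computation of $M$ from zero. So there are a window $x$ and some $c\in I$ such that $\alpha_c$ or $\beta_c$ is positive throughout $x$. By~\eqref{eq:inv}, coordinate $c$ is at least $j$ in every letter of $x$. Hence $x\ge x[\{c\}\gets j]$, and so $x\in\Sup_j(g)$. The earlier windows are nonnegative, and the later ones are nonnegative after adding $e$. Therefore the profile of the whole step lies in $\Sup_j(g)$. By Lemma~\ref{lem:exec}, the step can be replaced by an $\cR_j$-run with the same effect on the counters $v_c$ and the same output. We do this for every $M$-step and use the soundness of $\cR_j$.

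\smallskip\noindent\emph{Choice of $K_j$.}
If $\Out(X_M)\not\subseteq R$ held for every halting $M$, then $M\mapsto X_M$ would reduce non-halting to $\INC(R)$. So, by~\eqref{H}, some halting $M$ has $\Out(X_M)\subseteq R$. Let $h$ bound both the length of its computation and the values of $\alpha+\beta$, and put $K_j=jh+\norm T+3$.

We show that $X_M$ can perform every rule step for $(\Blk_j(I,g),g)$, starting and ending with all $\alpha_c,\beta_c$ at zero. It simulates $M$ faithfully. There are at most $h+2$ claims, so the last window needs none. At each letter it gathers all its tokens on an index $c\in I$ with $v_c\ge K_j$, and it performs its increments there. After the next transition we still have $v_c\ge jh$, so no counter $r_c$ becomes negative. A true claim does not hinder these moves, since the counter it freezes has no tokens.

The new cycle rules can be replaced by ordinary transitions. Thus $X_M$ simulates every $\cR_{j+1}$-run, and $\cR_{j+1}$ is sound.
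\end{proof}

\section{Gains Supported by Arbitrary Runs}\label{sec:absorb}

We now show that all runs support many gains. The argument works for any choice of the numbers $K_j$, and~\eqref{H} is used only in Corollary~\ref{cor:ext}. As in Rackoff's proof~\cite{Rackoff78}, we use induction on the set $I$ of counters that are taken into account. The other counters are supplied with a fixed number of tokens.

\subsection{Absorption}
Let $I\subseteq[d]$. An \emph{$I$-vector} is a triple $z=(\delta,e,o)\in\N^I\times\Z^d\times\N^k$ with $\delta+e|_I\ge0$. A run $\sigma$ starting with counter values $u$ has the $I$-vector
\[
\vc_I(\sigma)=(u|_I,\eff(\sigma),\out(\sigma)).
\]
We say that $\sigma$ \emph{$(I,j)$-absorbs} the $I$-vector $(\delta,e,o)$ if
\[
\norm e\le j\qquad\text{and}\qquad\prof(\sigma)[\bar I\gets j]+\delta\in\Sup_j(e,o),
\]
where $\delta$ is padded with zeros. We call $j$ the \emph{level}. Every run absorbs the vectors $(\delta,0,0)$.

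\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[(1)]
\item If $\sigma$ $(I,j)$-absorbs $(\delta,e,o)$, then every run having $\sigma$ as a factor $(I,j')$-absorbs $(\delta',e,o)$ for all $j'\ge j$ and $\delta'\ge\delta$.
\item If $\sigma$ and $\sigma'$ respectively $(I,j)$-absorb $(\delta,e,o)$ and $(\delta+e|_I,e',o')$, then $\sigma\sigma'$ $(I,2j)$-absorbs $(\delta,e+e',o+o')$.
\item If $m$ pairwise disjoint factors of $\sigma$ respectively $(I,j)$-absorb $z_1,\dots,z_m$, then $\sigma$ $(I,2^mj)$-absorbs $z_1+\dots+z_m$.
\item Let $\sigma$ be a nonempty run with source $(q,u)$. Let $\gamma$ be a nonempty cycle at $q$ that has effect zero on $I$ and keeps the counters of $I$ nonnegative when started from $u$. Then $\sigma$ absorbs $(0,\eff(\gamma),\out(\gamma))$ at level $|\gamma|(\norm T+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Patterns are upward closed. The letters after the factor remain nonnegative when $e$ is added, because $\delta+e|_I\ge0$ and $\norm e\le j$.

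(2) Juxtapose the two factorisations. The second part of the profile is shifted by $e$. This adds $\delta+e|_I$ in total on $I$, and leaves at least $2j-\norm e\ge j$ tokens on each other counter.

(3) Using (1), enlarge the factors so that they partition $\sigma$, and number them from left to right. Raise the first component of $z_i$ to $\sum_l\delta_l+\sum_{l<i}e_l|_I$, which is at least $\delta_i$. Then apply (2) repeatedly.

(4) Apply the cycle rule of $\gamma$ to the first letter.
\end{proof}

\subsection{Tame classes of runs}
To avoid repeated passages to subsequences, we fix a non-principal ultrafilter on $\N$. A property holds for \emph{almost all} $n$ if it holds on a set of the ultrafilter. A sequence of numbers is \emph{bounded} if some constant bounds almost all its terms. Otherwise each constant is exceeded by almost all its terms. A sequence with finitely many values is constant for almost all $n$.

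A sequence of runs $(\sigma_n)$ is \emph{$I$-tame} if there is a finite set $B$ of $I$-vectors such that
\begin{enumerate}[(T1)]
\item the distance from $\vc_I(\sigma_n)$ to $\cone(B)$ is bounded;
\item for each $z\in B^\oplus$ there is $j$ such that almost all $\sigma_n$ $(I,j)$-absorb $z$.
\end{enumerate}
A class of runs is \emph{$I$-tame} if all sequences in it are. A finite union of $I$-tame classes is $I$-tame. The runs of length at most one form an $I$-tame class: take for $B$ the vectors $(\delta,0,0)$ with $\delta$ a unit vector.

\begin{lemma}\label{lem:uniform}
If $\cC$ is $I$-tame, there are a finite set $B$ of $I$-vectors and numbers $j,C$ such that, for every $\sigma\in\cC$, the vector $\vc_I(\sigma)$ is within distance $C$ of the cone generated by the elements of $B$ that $\sigma$ $(I,j)$-absorbs.
\end{lemma}
\begin{proof}
Enumerate the $I$-vectors as $z_1,z_2,\dots$. If the statement fails, choose for each $n\geq1$ a counterexample $\sigma_n\in\cC$ to the choice $B=\{z_1,\dots,z_n\}$, $j=C=n$. The sequence $(\sigma_n)$ is not $I$-tame.
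\end{proof}

\begin{lemma}\label{lem:concat}
If $(\sigma_n)$ and $(\sigma'_n)$ are $I$-tame and $\sigma_n'$ starts where $\sigma_n$ ends, then $(\sigma_n\sigma'_n)$ is $I$-tame.
\end{lemma}
\begin{proof}
Let $B$ and $B'$ be the two finite sets. Let $D$ be the cone of pairs $((\delta,e,o),(\delta',e',o'))$ in $\cone(B)\times\cone(B')$ with $\delta+e|_I=\delta'$. The pairs $(\vc_I(\sigma_n),\vc_I(\sigma'_n))$ satisfy this equation, so they are at bounded distance from $D$ by Theorem~\ref{thm:hoffman}. After scaling, $D$ is generated by finitely many pairs in $B^\oplus\times B'^\oplus$. Take their images under the linear map sending a pair to $(\delta,e+e',o+o')$. These images satisfy (T1), and they satisfy (T2) by Lemma~\ref{lem:basic}(2).
\end{proof}

The next lemma allows an unbounded number of factors, provided that the counters of $I$ are small where the factors meet.

\begin{lemma}\label{lem:junction}
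Let $\cC$ be $I$-tame and let $\theta\in\N$. Call \emph{piece} a nonempty run of $\cC$ whose source and target have all counters of $I$ at most $\theta$. The concatenations of pieces form an $I$-tame class.
\end{lemma}
\begin{proof}
Take $B,j,C$ from Lemma~\ref{lem:uniform}. Rounding coefficients down, write for each piece $\tau$
\[
\vc_I(\tau)=r+\sum_{z\in B}n_zz ,
\]
where $r$ lies in a fixed finite set, $n_z\in\N$, and $n_z=0$ unless $\tau$ absorbs $z$ at level $j$. The \emph{ends} of $\tau$ are its source and target, restricted to the state and the counters of $I$. The \emph{type} of $\tau$ consists of $r$ and the two ends, so there are finitely many types.

By Dickson's lemma there is a finite set $E$ of pieces such that each piece $\tau$ has a representative $\hat\tau\in E$ of the same type whose coefficients $n_z$ are all at most those of $\tau$. Then $\vc_I(\tau)-\vc_I(\hat\tau)$ has first component zero, and it is a sum of elements of $B$ absorbed by $\tau$.

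Let $\sigma=\tau_1\cdots\tau_m$ be a concatenation of pieces. Then $\hat\tau_1,\dots,\hat\tau_m$ is a walk in the finite graph whose vertices are the ends and whose edges are the elements of $E$. Decompose this walk into simple cycles and one simple path. Each of these cycles spells a cycle $\gamma$ of $V$. We charge it to the piece $\tau_i$ such that $\hat\tau_i$ is its first edge. Each piece is charged at most once, and by Lemma~\ref{lem:basic}(4) it absorbs the vector $(0,\eff(\gamma),\out(\gamma))$. Let $y_i$ be $\vc_I(\tau_i)-\vc_I(\hat\tau_i)$, plus this vector if $\tau_i$ is charged. With constants independent of $\sigma$, we have:
\begin{enumerate}[(a)]
\item $\vc_I(\sigma)=\sum_iy_i+O(1)$, the error coming from the simple path and the first component;
\item $y_i=\vc_I(\tau_i)+O(1)$;
\item $y_i$ is written as a sum of vectors from a fixed finite set $B'$, each absorbed by $\tau_i$ at a fixed level.
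\end{enumerate}

Now let $(\sigma_n)$ be a sequence of such concatenations. Call $z\in B'$ \emph{frequent} if the number of pieces of $\sigma_n$ that use $z$ in (c) is unbounded. Call a piece \emph{exceptional} if it uses a vector that is not frequent. For almost all $n$, the number of exceptional pieces is some constant $h$. They form $h$ sequences in $\cC$, which are $I$-tame with sets $B_1,\dots,B_h$.

Let $B''$ consist of $B_1,\dots,B_h$ and the frequent vectors. It satisfies (T1) by (a), using (b) for exceptional pieces and (c) for the others. An element of $B''^\oplus$ is a sum of one element of each $B_l^\oplus$ and of a fixed number of frequent vectors. For almost all $n$, these summands are absorbed at a fixed level by pairwise distinct pieces of $\sigma_n$. So (T2) follows from Lemma~\ref{lem:basic}(3).
\end{proof}

\subsection{All runs are tame}

\begin{proposition}\label{prop:tame}
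For every $I\subseteq[d]$, the class of all runs is $I$-tame.
\end{proposition}
\begin{proof}
We use induction on $|I|$. For $I=\emptyset$, apply Lemma~\ref{lem:junction} to the runs of length one.

Let $I\neq\emptyset$. For each $c\in I$, Lemma~\ref{lem:uniform} applied to $I\setminus\{c\}$ and to all runs gives a finite set $B_c$. We may use the same $j$ and $C$ for every $c$. The set of \emph{features} of a run is
\[
F(\sigma)=\{(c,z) : c\in I,\ z\in B_c,\ \sigma\text{ $(I\setminus\{c\},j)$-absorbs }z\}.
\]
The features of a factor of $\sigma$ are features of $\sigma$. There are finitely many features, so it suffices to prove, by a second induction on $m$, that the runs with fewer than $m$ features form an $I$-tame class. For $m=0$ the class is empty.

Assume the claim for $m$. Let $\cC$ consist of the runs with fewer than $m$ features and the runs of length at most one. This class is $I$-tame and closed under factors. It remains to treat a sequence $(\sigma_n)$ in which all runs have the same set $F$ of $m$ features.

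Cut $\sigma_n$ from left to right into \emph{rounds}, each being the shortest nonempty prefix of what remains that has all the features of $F$. The final remainder belongs to $\cC$, and so does each round without its last transition. Let $h_n$ be the largest $h$ such that $\sigma_n$ has $h$ consecutive rounds in whose profile every letter has a coordinate in $I$ of value at least $h$.

\smallskip\noindent\emph{Case 1: $(h_n)$ is bounded.}
Say that $h_n<h$ for almost all $n$. Call a configuration \emph{small} if all its counters in $I$ are less than $h$. Then any $h$ consecutive rounds contain a transition with a small source. Cut $\sigma_n$ before every such transition. Each resulting part contains at most $h$ whole rounds, so it is a concatenation of at most $2(h+2)$ runs of $\cC$. By Lemma~\ref{lem:concat}, such concatenations form an $I$-tame class. All parts except the first and the last have small sources and targets, so Lemma~\ref{lem:junction} applies to their concatenation. We add the first and the last part by Lemma~\ref{lem:concat}.

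\smallskip\noindent\emph{Case 2: $(h_n)$ is unbounded.}
Put $F_c=\{z:(c,z)\in F\}$. For $z=(\delta,e,o)$, let $z^c$ be obtained by deleting the coordinate $\delta(c)$. Let $D$ be the polyhedral cone of rational triples $z$ such that
\[
\delta\ge0,\qquad \delta+e|_I\ge0,\qquad o\geq 0,\qquad z^c\in\cone(F_c)\ \text{ for all }c\in I .
\]
The vector $\vc_I(\sigma_n)$ satisfies the inequalities, and $\vc_I(\sigma_n)^c$ is within distance $C$ of $\cone(F_c)$ by the choice of $B_c$. By Theorem~\ref{thm:hoffman}, $\vc_I(\sigma_n)$ is at bounded distance from $D$. Choose a finite set $B$ of $I$-vectors generating $D$, scaled so that $z^c\in F_c^\oplus$ for all $z\in B$ and $c\in I$. Then (T1) holds.

For (T2), fix $z=(\delta,e,o)\in B^\oplus$. There is $l\ge1$ such that each $z^c$ is a sum of at most $l$ elements of $F_c$. Every round has all the features of $F$. By Lemma~\ref{lem:basic}(3), with $i=2^lj$, every factor $\omega$ made of $l$ consecutive rounds $(I\setminus\{c\},i)$-absorbs $z^c$, for every $c\in I$. Put $p=\prof(\omega)[\bar I\gets i]+\delta$. The absorption just obtained says that $\norm e\le i$ and that $p[\{c\}\gets i]\in\Sup_i(e,o)$ for all $c\in I$. Also $p\ge0$ and $p+e\ge0$. Hence $p\in\Win_i(I,(e,o))$.

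For almost all $n$ we have $h_n\ge lK_i$. Then $\sigma_n$ has a factor $\omega'$, made of $lK_i$ rounds, such that
\[
\prof(\omega')[\bar I\gets i]+\delta\in\Blk_i(I,(e,o)).
\]
The corresponding rule belongs to $\cR_{i+1}$. Therefore $\omega'$, and hence $\sigma_n$, absorbs $z$ at level $i+1$.
\end{proof}

Call a set $Y\subseteq\Z^r$ \emph{extensible} if there are a finite set $B\subseteq\Z^r$ and a constant $C$ such that every $x\in Y$ is within distance $C$ of $\cone(B_x)$, where $B_x=\{o\in B: x+o\in Y\}$. For instance, $\{(n,m)\in\N^2:m\le n^2\}$ is not extensible, because of its points $(n,n^2)$.

\begin{corollary}\label{cor:ext}
Under~\eqref{H}, the set $R$ is extensible.
\end{corollary}
\begin{proof}
Choose the numbers $K_j$ by Proposition~\ref{prop:sound}. Apply Proposition~\ref{prop:tame} and Lemma~\ref{lem:uniform} with $I=[d]$, obtaining $B,j,C$. Let $\sigma$ be an accepting run with output $x$. Then $(0,0,x)$ is within distance $C$ of a nonnegative combination of vectors $(\delta,e,o)\in B$ absorbed by $\sigma$.

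For all these vectors, $\delta$ and $\delta+e$ are nonnegative integer vectors. So a vector with $(\delta,e)\ne(0,0)$ has coefficient at most $2C$, and deleting all such vectors changes the combination by a bounded amount. For each remaining vector $(0,0,o)$ we have $\prof(\sigma)\in\Sup_j(0,o)$. Lemma~\ref{lem:exec} and the soundness of $\cR_j$ give $x+o\in R$.
\end{proof}

\section{The Border of Decidability for Sections}\label{sec:border}

It remains to pass from extensibility to semilinearity. As in~\cite{Leroux13,GRE23}, we find translated cones inside the set and treat the rest by induction on the dimension.

\subsection{Extensible almost semilinear sets}

\begin{lemma}\label{lem:geom}
Let $r\ge1$ and let $Y\subseteq\Z^r$ be almost semilinear. Suppose that $Y\cap\Lambda$ is extensible for every $\mu\ge1$ and every coset $\Lambda$ of $\mu\Z^r$. Then $Y$ has a semilinear subset $S$ such that $Y\setminus S$ is covered by finitely many rational affine hyperplanes.
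\end{lemma}
\begin{proof}
Write $Y=\bigcup_i(b_i+P_i)$ as in the definition. If $P_i$ spans $\Q^r$, the group $P_i-P_i$ has finite index in $\Z^r$. Choose $\mu$ such that all these groups contain $\mu\Z^r$. It suffices to treat $Y'=Y\cap\Lambda$ for one coset $\Lambda$ of $\mu\Z^r$. Let $B$, $C$ and the sets $B_x$ witness that $Y'$ is extensible.

Choose nonzero integer linear forms $\ell_1,\dots,\ell_h$, with $h\geq1$, such that each $\cone(P_i)$, and each $\cone(B')$ with $B'\subseteq B$, is a Boolean combination of the half-spaces $\ell_a>0$ and $\ell_a<0$. A \emph{chamber} is a nonempty set obtained by prescribing a strict sign for every form. The closures of the chambers cover $\Q^r$, so it suffices to treat $Y'\cap\bar\Gamma$ for one chamber $\Gamma$. Changing signs, we assume that all the forms are positive on $\Gamma$. Each of the cones above either contains $\Gamma$ or is disjoint from it.

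The \emph{depth} of a point $x$ is $\min_a\ell_a(x)$. Fix a depth so large that, if $x$ has at least this depth, then all points within distance $C+\max_i\norm{b_i}$ of $x$ lie in $\Gamma$. Call such points $x$ \emph{deep}. Let $J=\{i:\Gamma\subseteq\cone(P_i)\}$. Every deep $x\in Y'$ has two properties.
\begin{enumerate}[(a)]
\item $\bar\Gamma\subseteq\cone(B_x)$, since this cone is closed and meets $\Gamma$.
\item $x\in b_i+P_i$ for some $i\in J$, since $x\in b_i+P_i$ implies that $P_i$ meets $\Gamma$.
\end{enumerate}
If the depth is bounded on $Y'\cap\bar\Gamma$, this set is covered by finitely many hyperplanes $\ell_a=t$, and we are done. So assume that it is unbounded.

\smallskip\noindent\emph{Step 1: there are $x_0$ and $C'$ such that every point of $x_0+\bar\Gamma$ is within distance $C'$ of a deep point of $Y'$.}
Write $\bar\Gamma=\cone(v_1,\dots,v_m)$ with nonzero integer vectors $v_l$. Scale them so that $v_l\in B'^\oplus$ for each $B'\subseteq B$ with $\bar\Gamma\subseteq\cone(B')$. For each such $B'$ and each $l$, fix a list of elements of $B'$ with sum $v_l$, and give this list a pointer to its first entry.

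We walk in $Y'$ from a point $x_0$. To move in direction $l$ from a deep point $x$, add the entry under the pointer of the list for $(B_x,l)$, and advance this pointer cyclically. This list exists by (a), and the new point is in $Y'$. At every moment the position is
\[
x_0+\sum_ln_lv_l+\varepsilon ,
\]
where $n_l$ counts the completed passes through lists for direction $l$, and $\varepsilon$ is the sum of the entries before the pointers. The vector $\varepsilon$ has only finitely many possible values. So if $x_0$ has sufficiently large depth, the walk stays deep. There are finitely many lists, so moving repeatedly in direction $l$ eventually increases $n_l$ by one. Hence all tuples $(n_1,\dots,n_m)\in\N^m$ can be attained. Every point of $\bar\Gamma$ is at bounded distance from some $\sum_ln_lv_l$, which completes this step.

\smallskip\noindent\emph{Step 2: with $Z=\{z\in\mu\Z^r:\norm z\le C'\}$, there is $q\in\mu\Z^r$ such that $q+Z\subseteq P_i$ for all $i\in J$.}
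Let $i\in J$. Then $P_i$ spans $\Q^r$, so each $z\in Z$ is a difference $p-p'$ of elements of $P_i$. The sum $p_i$ of all these $p'$ satisfies $p_i+Z\subseteq P_i$. Fix $v\in\Gamma\cap\mu\Z^r$, the same for all $i$. For large $N$ we have $Nv-p_i\in\Gamma$, so $t(Nv-p_i)\in P_i$ for some integer $t\ge1$. Then $tNv$ and all its positive multiples lie in $p_i+P_i$. Take for $q$ a common multiple of these vectors for $i\in J$.

\smallskip\noindent\emph{Step 3.}
Let $S=\Lambda\cap(x_0+q+\bar\Gamma)$, which is semilinear, and let $y\in S$. By Step~1, some deep $x\in Y'$ has $y-q-x\in Z$. By (b), $x\in b_i+P_i$ with $i\in J$. By Step~2, $y-x\in P_i$, and so $y\in Y$. Thus $S\subseteq Y'$. Finally, a point $y\in\Lambda\cap\bar\Gamma$ outside $S$ satisfies $0\le\ell_a(y)<\ell_a(x_0+q)$ for some $a$. Such points lie on finitely many hyperplanes.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:main}
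Let $R$ be a section. If $R$ is semilinear, then $\INC(R)$ and $\EQ(R)$ are decidable. Otherwise both are $\Pi^0_1$-complete.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:known}. For the second, we assume that $\INC(R)$ is not $\Pi^0_1$-hard and prove that $R$ is semilinear. We may assume that $R\ne\N^k$.

For every semilinear $S\subseteq\N^k$, the problem $\INC(R\cap S)$ reduces to $\INC(R)$. Indeed, decide whether $\Out(X)\subseteq S$, and return $X$ if so and a fixed negative instance if not. So $R\cap S$ is a section satisfying~\eqref{H}. By Corollary~\ref{cor:ext} it is extensible.

We show by induction on $r$ that $R\cap A$ is semilinear for every rational affine subspace $A\subseteq\Q^k$ of dimension $r$. This is clear if $r=0$ or if $A$ has no integer point. Otherwise, take an affine bijection $\varphi:\Z^r\to A\cap\Z^k$ and put $Y=\varphi^{-1}(R)$. By Theorem~\ref{thm:leroux} applied to $R\cap A$, the set $Y$ is almost semilinear.

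For each coset $\Lambda$ of $\mu\Z^r$, the set $R\cap\varphi(\Lambda)$ is extensible. Its sets $B_x$ consist of integer vectors parallel to $A$, and $\varphi$ moves the origin by a constant and distorts distances by at most a constant factor. Hence $Y\cap\Lambda$ is extensible. By Lemma~\ref{lem:geom}, $R\cap A$ is the union of a semilinear set and of finitely many sets $R\cap A'$ with $\dim A'<r$. These are semilinear by induction. The case $A=\Q^k$ concludes the proof.
\end{proof}

For example, it is undecidable whether a given net with two outputs $n,m$ always satisfies $m\le n^2$, and likewise for $m\le2^n$. Two outputs are necessary, since all sections of $\N$ are semilinear~\cite{HJ94}. By~\cite{BLS26}, the theorem also covers the reachability set of every fixed branching VASS. Together with Theorem~\ref{thm:known}, it gives the following consequence.

\begin{corollary}\label{cor:meta}
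Given a VASS $V$, one can decide whether $\INC(\Out(V))$ and $\EQ(\Out(V))$ are decidable.
\end{corollary}

Our proof does not cover the opposite inclusion.

\begin{openproblem}
Is $R\subseteq\Out(X)$ undecidable for every fixed non-semilinear section $R$?
\end{openproblem}

\section{Equivalence with a Fixed Language}\label{sec:lang}

We now label transitions by letters or by the empty word. A \emph{Petri net language} is the set of labels of the accepting runs of such a VASS. These languages are effectively closed under union, intersection and rational transductions. Their universality problem over $\{0,1\}$ is $\Pi^0_1$-complete, since this already holds for one-counter machines with one reversal~\cite{BB74}, whose languages are Petri net languages~\cite{Greibach78}.

A language $L$ is \emph{bounded} if $L\subseteq w_1^*\cdots w_k^*$ for some nonempty words $w_i$. It is \emph{bounded semilinear} if these words can be chosen so that the set
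\[
E(L)=\{(n_1,\dots,n_k): w_1^{n_1}\cdots w_k^{n_k}\in L\}
\]
is semilinear. For a Petri net language $L$, the set $E(L)$ is effectively a section.

\subsection{Unbounded languages}
Let $\rho=c_0t_1c_1\cdots t_nc_n$ be an accepting run, with configurations $c_i$ and transitions $t_i$. An \emph{extension} of $\rho$ is an accepting run along a path $\pi_0t_1\pi_1\cdots t_n\pi_n$, in which $\pi_i$ leads from $c_i+u_i$ to $c_i+u_{i+1}$, for some $u_i\in\N^d$ with $u_0=u_{n+1}=0$. We call $\pi_i$ its $i$-th \emph{gap}. By monotonicity, any finite list of extensions of $\rho$ can be merged into one, by concatenating their $i$-th gaps in the order of the list, for each $i$.

\begin{theorem}[\cite{Jancar90,Leroux12}]\label{thm:wqo}
Every VASS has a finite set of accepting runs such that each accepting run is an extension of one of them.
\end{theorem}

The next lemma uses this theorem in the manner of~\cite{ASSZ24}. See~\cite{CHZ18} for a related statement about factors.

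\begin{lemma}\label{lem:unb}
Let $L$ be an unbounded Petri net language. There are a bounded language $A$ and distinct words $x,y$ of the same length such that, for every $w\in\{x,y\}^*$, some word of $L$ has a prefix in $Aw$.
\end{lemma}
\begin{proof}
For $\rho$ in the finite set of Theorem~\ref{thm:wqo}, let $G_{\rho,i}$ be the set of labels of $i$-th gaps of extensions of $\rho$. A set of pairwise commuting words consists of powers of one word. If every $G_{\rho,i}$ were such a set, $L$ would be bounded. So for some $\rho$ there is a least $i$ such that $G_{\rho,i}$ contains words $x',y'$ that do not commute. Put $x=x'y'$ and $y=y'x'$. Let
\[
A=G_{\rho,0}\,a_1\,G_{\rho,1}\cdots G_{\rho,i-1}\,a_i ,
\]
where $a_l$ is the label of $t_l$. This language is bounded by the choice of $i$. Merging copies of the two extensions that provide $x'$ and $y'$ produces any word of $\{x,y\}^*$ in the $i$-th gap.
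\end{proof}

\subsection{The dichotomy for languages}

\begin{theorem}\label{thm:lang}
Let $L_0$ be a Petri net language. The problem whether a given Petri net language equals $L_0$ is decidable if $L_0$ is bounded semilinear, and is $\Pi^0_1$-complete otherwise.
\end{theorem}
\begin{proof}
The problem is in $\Pi^0_1$, since membership is decidable.

Suppose first that $L_0\subseteq w_1^*\cdots w_k^*$. If $E(L_0)$ is semilinear, then $L=L_0$ holds if and only if $L\subseteq w_1^*\cdots w_k^*$ and $E(L)=E(L_0)$. The first condition is an emptiness test, and the second is decidable by Theorem~\ref{thm:known}. If $E(L_0)$ is not semilinear, map a VASS $X$ to the Petri net language
\[
L_0\cup\{w_1^{n_1}\cdots w_k^{n_k}:(n_1,\dots,n_k)\in\Out(X)\}.
\]
It equals $L_0$ if and only if $\Out(X)\subseteq E(L_0)$, which is $\Pi^0_1$-hard by Theorem~\ref{thm:main}.

Suppose now that $L_0$ is unbounded, and take $A,x,y$ from Lemma~\ref{lem:unb}. The factors of a bounded language form a bounded language, whereas $\{x,y\}^*$ is unbounded. So some nonempty $z\in\{x,y\}^*$ is not a factor of any word of $A$. Encode $w\in\{0,1\}^*$ as the word $\langle w\rangle$ obtained by replacing $0$ by $xx$ and $1$ by $xy$, and appending $y$. No encoding is a proper prefix of another.

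Let $U\subseteq\{0,1\}^*$ be a Petri net language. For $0\le i<|z|$, let $U_i$ be the set of words with the following property: if $z$ occurs, and an encoding $\langle w\rangle$ starts $i$ letters after the end of the first occurrence of $z$, then $w\in U$. This is the union of a regular language and of the image of $U$ under a rational transduction. Hence $L=L_0\cap\bigcap_iU_i$ is effectively a Petri net language.

If $U=\{0,1\}^*$, then $L=L_0$. If $w\notin U$, take a word of $L_0$ with a prefix $s\,z\,\langle w\rangle$, where $s\in A$. Since $z$ is not a factor of $s$, its first occurrence ends inside the displayed copy of $z$. So this word lies outside some $U_i$, and $L\ne L_0$. This reduces universality to our problem.
\end{proof}

\section{Concluding Remarks}

We have determined the fixed sections and the fixed Petri net languages with which a given net can be compared for equality. Table~\ref{table} lists the results. Entries in bold are proved in this paper, and the others follow from Theorem~\ref{thm:known}.

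\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
Fixed object & Problem & Status\\ \hline
semilinear section & inclusion in it, equality & decidable\\
non-semilinear section & inclusion in it, equality & \textbf{\boldmath$\Pi^0_1$-complete} (Thm.~\ref{thm:main})\\ \hline
bounded semilinear language & equality & decidable\\
any other Petri net language & equality & \textbf{\boldmath$\Pi^0_1$-complete} (Thm.~\ref{thm:lang})\\ \hline
\end{tabular}
\caption{Comparison with a fixed set or language}\label{table}
\end{table}

Besides the open problem of Section~\ref{sec:border}, we see two directions for further work. The first concerns auxiliary counters. The VASS $X_M$ has more counters than the fixed one, so Theorem~\ref{thm:main} does not classify the variant in which the given net must have exactly the places of the fixed net.

The second concerns uniformity. For a non-semilinear $R$, the proof shows that the reduction of Proposition~\ref{prop:sound} succeeds at some level $j$ for some semilinear slice of $R$. It does not say how to find this level and this slice. It would be interesting to compute them from a net for $R$.

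\end{document}
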